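# Long-time dynamical mean field theory for stochastic gradient descent: global convergence and the onset of overfitting in two-layer networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that mini-batch stochastic gradient descent (SGD) drives the training loss of a two-layer network below any fixed level, outside the lazy regime and with nearly as few parameters as samples. The inputs are Gaussian, $n,d\to\infty$ with $n/d\to\alpha$, and the admissible activations include tanh and erf. From the mean-field initialization, a network of width $\alpha\,\mathrm{polylog}(\alpha)$ memorizes random labels in time $\alpha\,\mathrm{polylog}(\alpha)$. The generalization gap becomes macroscopic at times of order exactly $\alpha$, the scale predicted by Montanari and Urbani from dynamical mean-field theory (DMFT). For structured labels we find a transition when the initial output weights are of order $\alpha^{1/6}$. Above it the network memorizes. Below it, for targets aligned with the activation, the overfitting regime does not occur. The proof rewrites the DMFT equations as gradient descent in a Hilbert space and shows that mini-batch noise expels the trajectory from every slow state of positive loss.

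## 1. Introduction

DMFT describes gradient methods on high-dimensional random data by a closed system of equations with memory. Celentano, Cheng and Montanari [1] proved these equations for gradient flow. Gerbelot, Troiani, Mignacco, Krzakala and Zdeborová [2] proved them for SGD and related algorithms. The equations hold for any fixed number of steps, but they do not directly say whether training succeeds, how long it takes, or when it overfits. The conclusion of [2] raises two problems in this direction: reaching large times, and extracting from the equations the quantities that govern convergence.

We answer these questions for the two-layer architecture studied by Montanari and Urbani [3],
$$f(x)=\frac1m\sum_{j=1}^m a_j\,\sigma(w_j^\top x),\qquad \|w_j\|=1 .$$
The network is trained on samples $(x_i,y_i)_{i\le n}$ with a loss $\ell(y,u)$. Writing $r_i=-\partial_u\ell(y_i,f(x_i))$, one step of SGD is
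$$a_j^+=a_j+\frac\eta n\sum_{i=1}^n\zeta_ir_i\,\sigma(w_j^\top x_i),\qquad 
w_j^+\propto w_j+\frac{\eta a_j}n\sum_{i=1}^n\zeta_ir_i\,\sigma'(w_j^\top x_i)\,x_i, \tag{1.1}$$
where $w_j^+$ is normalized to unit length. As in [2], the variables $\zeta_i$ select the mini-batch. They are drawn independently at each step, and equal $1/b$ with probability $b$ and $0$ otherwise. Step $k$ corresponds to time $t=\eta k$. Initially the $w_j$ are independent and uniform on the sphere, and $a_j=a_0$. The mean-field initialization is $a_0=1$.

We take $n,d\to\infty$ with $n/d\to\alpha$ at finite width. For large $\alpha$ we obtain:

1. global convergence of SGD, with width and time within polylogarithmic factors of $\alpha$, without injected noise, weight decay or any stability hypothesis;
2. the exact order $\alpha$ of the overfitting time, with linear growth of the generalization gap for random labels, for SGD and for full-batch gradient descent;
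3. the exact order $\alpha^{1/6}$ of the initialization that separates memorization from the absence of overfitting, for aligned targets.

## 2. Related works

The closest work is [3]. It analyses the DMFT of a Gaussian surrogate of this network, with the square loss, by numerical integration and non-rigorous asymptotics. In our time units, it predicts that the output weights grow to order $\sqrt\alpha$ on the time scale $\alpha$, and that an overparametrized network then interpolates. Its rigorous results give lower bounds on the overfitting time. We prove the upper bounds for the network itself, with Lipschitz losses. The same late regime is predicted in [3] for single-index targets from $a_0=O(1)$. Theorem 3.3 shows that, in our setting, it does not occur for aligned targets when $\alpha$ is large. Feature unlearning is also studied in [4], and overfitting in quadratic networks in [5].

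Rigorous long-time results for the DMFT of learning problems use a log-Sobolev inequality [6], local strong convexity [7], or single-index structure at a large sample ratio [8]. Memorization with $n\,\mathrm{polylog}(n)$ parameters is known from analyses that stay near the initialization or linearize the network [9, 10, 11]. Global convergence in the mean-field scaling is known for infinitely wide networks under further hypotheses [12, 13], and for linearly independent inputs [14]. The recent work [15] leaves the neighbourhood of the initialization by means of Langevin noise, at width at least of order $n^2$. Here the width stays bounded as $n\to\infty$, and on random labels every neuron moves a distance of order one.

Several ideas in the proof have precedents.

- Representing a Gaussian matrix by a creation and an annihilation operator is classical in free probability [16]; see also [17].
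- Projections of the data are close to Gaussian, at scale $\alpha^{-1/2}$, in [18].
- The comparison of the radial derivative with the edge of the Hessian comes from spherical spin glasses [19, 20].
- Coupling two runs to escape a saddle is an idea of [21].
- The monotone ratio in Section 4.3 is analogous to the normalized margin of [22].

## 3. Main result

### 3.1. Examples of models belonging to the considered family

**Labels.** We take $y_i=\Phi(U^\top x_i,\upsilon_i)$. Here $\Phi$ is bounded and measurable, $\upsilon_i$ is a standard Gaussian noise variable, and $U\in\mathbb R^{d\times q}$ has i.i.d. $N(0,1/d)$ entries, with $q$ fixed. The labels are called *random* if $\Phi$ depends only on $\upsilon_i$.

**Classification.** The labels are $\pm1$, each with conditional probability bounded away from zero given $x$, and $\ell(y,u)=\log(1+e^{-yu})$.

**Regression.** The labels are not almost surely zero, and $\ell(y,u)=M^2\log\cosh((u-y)/M)$ for some fixed $M>0$. This smooth Huber loss tends to the square loss as $M\to\infty$.

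We use primes for derivatives in $u$. In both examples $\ell\ge0$, and there is a constant $B$ such that
$$|\ell'|,\ \ell''\le B,\quad |\ell'''|\le B\ell'',\quad B\ell''\ge\max\{e^{-B|u|},\,|\ell'|e^{-B\ell}\},\quad \mathbb E[\ell(y,u)\mid x]\ge |u|/B-B. \tag{3.1}$$
Moreover, for every $\varepsilon>0$ there is a bounded function $f_\varepsilon$ of $y$ with $\ell(y,f_\varepsilon)\le\varepsilon/4$.

### 3.2. Statement of the main theorems

**Notations.** Let $Z\sim N(0,1)$ and $\|g\|_Z^2=\mathbb Eg(Z)^2$. Let $h_p$ be the orthonormal Hermite polynomials, and $g_p=\mathbb E[g(Z)h_p(Z)]$.

At every fixed step, the training loss, the test loss and each $a_j$ converge in probability as $n,d\to\infty$ (Proposition 4.1). We call the limits $L(t)$, $L_{\rm test}(t)$ and $a(t)$, and put $\mathrm{gap}=L_{\rm test}-L$. Let $L_{\rm lin}>0$ be the limiting test loss of the best linear predictor $x\mapsto\beta_*^\top x$.

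**Assumptions.**

- **(A1)** The $x_i$ are i.i.d. $N(0,I_d)$, and $n,d\to\infty$ with $n/d\to\alpha$, while $m,\eta,b,a_0$ are fixed.
- **(A2)** The labels and the loss are as in Section 3.1.
- **(A3)** The activation $\sigma$ is odd, $\sigma'$ is a Schwartz function, and $\sigma_1>0$.
- **(A4)** $\|\sigma'''\|_Z^2<3\|\sigma''\|_Z^2+\|\sigma''\|_Z^4/\mathrm{Var}\,\sigma'(Z)$.

Both tanh and erf satisfy (A3) and (A4); see Appendix D. We consider two regimes, where $K$ is a large enough constant depending on $\sigma,\ell,\Phi,b$.

- **(R1)** The labels are random and $a_0=1$.
- **(R2)** The labels are arbitrary as in (A2), and $K\alpha^{1/6}\le a_0\le\sqrt\alpha$.

**Theorem 3.1 (Global convergence of SGD).** *Assume (A1)–(A4), $0<b<1$, and (R1) or (R2). Put $\Lambda=\log(1/\eta)$. For every $\varepsilon>0$ there is a constant $C$ with the following property. If*
$$\alpha\ge C,\qquad \exp(-\alpha^{1/44})\le\eta\le\alpha^{-5},\qquad m\ge\alpha\Lambda^{22},$$
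*then at some time $t\le C\alpha\Lambda^{12}$,*
$$L(t)\le\varepsilon\qquad\text{and}\qquad L_{\rm test}(t)\ge L_{\rm lin}-\varepsilon .$$

For $\eta=\alpha^{-5}$, it therefore suffices to have $O(n\log^{22}\alpha)$ parameters. The logarithms involve only the ratio $n/d$, and we have not optimized their powers. The next theorem shows that the time is optimal up to these logarithms when $a_0\ll\sqrt\alpha$.

**Theorem 3.2 (The overfitting time).** *Assume (A1)–(A3) and $0<b\le1$. There are constants $c,C>0$ such that the following hold whenever $\alpha\ge K$, $m\ge K\alpha$ and $\eta\le\alpha^{-5}$.*

1. *For all $a_0>0$ and all $t$, $\ |\mathrm{gap}(t)|\le C(a_0+\sqrt t)/\sqrt\alpha$.*
2. *In (R1) and (R2), $L(t)\le L_{\rm lin}-c$ and $\mathrm{gap}(t)\ge c$ for $C\alpha\le t\le2C\alpha$.*
3. *In (R1), for $C\sqrt\alpha\le t\le c\alpha$,*
$$\frac{ct}{\sqrt\alpha}\le a(t)\le\frac{Ct}{\sqrt\alpha},\qquad \frac{ct}\alpha\le\mathrm{gap}(t)\le\frac{Ct}\alpha,\qquad \lim_{d\to\infty}\|w_j(t)-w_j(0)\|\ge c .$$

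Call the target *aligned* if $\beta_*\neq0$ and, in the limit $d\to\infty$,
$$J:=-\sigma_3\,\mathbb E\big[\ell'(y,\beta_*^\top x)\,h_3(\beta_*^\top x/\|\beta_*\|)\big]>0 .$$
For example, take $\sigma=\tanh$, $q=1$, and $y=\sigma(U^\top x)$ plus bounded centred noise. Then $J\to\sigma_3^2>0$ as $M\to\infty$, so this target is aligned for every large $M$.

**Theorem 3.3 (No overfitting below the scale $\alpha^{1/6}$).** *Assume (A1)–(A3), $0<b\le1$, and an aligned target. There are constants $c,C>0$ such that, if $\alpha\ge C$, $m\ge\alpha$, $\eta\le\alpha^{-5}$ and $1\le a_0\le c\alpha^{1/6}$, then*
$$|a(t)|\le Ca_0\quad\text{and}\quad|\mathrm{gap}(t)|\le Ca_0/\sqrt\alpha\qquad\text{for all }t\le 1/(\alpha\eta).$$

This horizon is at least $\alpha^4$, and it tends to infinity as $\eta\to0$. Thus the exponent $1/6$ in (R2) is sharp.

## 4. Proof

We first put the DMFT equations in operator form and derive basic estimates. We then prove Theorem 3.2, which needs no noise. For Theorem 3.1 we show that every slow state with a non-vanishing residual has negative curvature, and that SGD leaves such a state quickly. The escape argument is in Appendix B, and Theorem 3.3 is proved in Appendix C.

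**Notations for the proof.** Put
$$\kappa=\alpha^{-1/2},\qquad\gamma=\kappa a,\qquad\gamma_0=\kappa a_0,\qquad\omega=\sqrt{\alpha/m}\le1,\qquad\Delta=L_{\rm lin}-L .$$
Averages over the neurons are denoted by $\mathrm{Av}$ or by a bar. For random variables, $\|\cdot\|$ is the $L^2$ norm. The constants $c,C$ depend on $\sigma,\ell,\Phi,b$, and also on $\varepsilon$ in Section 4.4 and Appendix B. They do not depend on $\alpha,m,\eta,a_0$ or $K$.

### 4.1. Operator form of the DMFT equations

Let $\mathcal H$ be a separable, infinite-dimensional Hilbert space. Let $\mathcal H_0$ be the span of orthonormal vectors $U_1,\dots,U_q,w_1^0,\dots,w_m^0$. Let $\Omega$ be a probability space generated by the following independent objects:

- an isonormal process $\mathcal G:\mathcal H\to L^2(\Omega)$, that is, a linear isometry onto a space of centred Gaussian variables;
- a standard Gaussian variable $\upsilon$;
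- copies $\zeta^0,\zeta^1,\dots$ of $\zeta_i$, and one spare copy $\tilde\zeta$.

Fix any linear isometry $S:L^2(\Omega)\to\mathcal H_0^\perp$, and define
$$\mathcal X=\mathcal G+\kappa S^*,\qquad \mathcal X^*=\mathcal G^*+\kappa S .$$
Put $y=\Phi(\mathcal GU,\upsilon)$. Starting from $(a_0,w_j^0)$, consider the recursion
$$z_j=\mathcal Xw_j,\qquad f=a\,\mathrm{Av}\,\sigma(z_j),\qquad r=-\ell'(y,f),\qquad H=\mathbb E[r\,\mathrm{Av}\,\sigma(z_j)],$$
$$a^+=a+\eta H,\qquad w_j^+=N^{-1}\big(w_j+\eta a\,\mathcal X^*(\zeta r\sigma'(z_j))\big), \tag{4.1}$$
where $\zeta=\zeta^k$ at step $k$ and $N$ normalizes $w_j^+$.

Let $\mathcal H_k$ be the span of $\mathcal H_0$ and the weights up to step $k$. Let $\mathcal F_k$ be the $\sigma$-field generated by $\mathcal G\mathcal H_k$, $\upsilon$ and $\zeta^0,\dots,\zeta^{k-1}$. Write $g_j^k=\zeta^kr^k\sigma'(z_j^k)$. If $x\perp\mathcal H_k$, then $\mathcal Gx$ is independent of $(\mathcal F_k,\zeta^k)$. By induction on $k$,
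$$z_j^k\text{ is }\mathcal F_k\text{-measurable},\qquad \mathcal G^*g_j^k\in\mathcal H_k,\qquad \mathcal H_k\subset\mathcal H_0\oplus\mathrm{span}\{Sg_l^i:i<k\}\subset\mathcal H_0\oplus SL^2(\mathcal F_k). \tag{4.2}$$

**Proposition 4.1.** *At each fixed step of (1.1), the $a_j$, the inner products between weights, and the training and test losses converge in probability. Their limits are $a$, the inner products in $\mathcal H$, and*
$$L=\mathbb E\,\ell(y,f),\qquad L_{\rm test}=\mathbb E\,\ell\big(y,a\,\mathrm{Av}\,\sigma(\mathcal Gw_j)\big).$$

*Proof.* We use the discrete DMFT theorem of [2], in the version for measurable coordinatewise maps given by the master theorem of [23]. It concerns finite recursions $z^k=Xw^k$, $p^k=X^\top g^k/n$ with finitely many columns. Here $g^k$ is a bounded coordinatewise function of $z^0,\dots,z^k$ and of independent Gaussian vectors. Each $w^k$ is a deterministic linear combination of earlier $p^i$ and of Gaussian initial vectors, which include the columns of $U$.

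The theorem states that empirical averages of polynomially bounded functions of the coordinates of $(z,g)$, and of $\sqrt d\,(w,p)$, converge to expectations under
$$z^k=\hat z^k+\frac1\alpha\sum_{i<k}g^i\,\frac{\partial w^k}{\partial\hat p^i},\qquad p^k=\hat p^k+\sum_{i\le k}w^i\,\mathbb E\frac{\partial g^k}{\partial\hat z^i}. \tag{4.3}$$
The processes $\hat z$ and $\hat p$ are centred Gaussian and independent of the initial variables. Their covariances are $\mathbb E[w^iw^k]$ and $\alpha^{-1}\mathbb E[g^ig^k]$. Expected derivatives are understood through Gaussian integration by parts.

Replace the scalars $a_j$ and the normalizing factors in (1.1) by their deterministic limits, one step at a time. The resulting recursion is of the above type. The updates are Lipschitz with dimension-free constants on the event $\|X\|_{\rm op}=O(\sqrt n)$, so the replacement changes each iterate by $o_P(1)$.

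Now set $\hat z^k=\mathcal Gw^k$ and $\hat p^k=\kappa Sg^k$. These have the required inner products. By (4.2), the first sum in (4.3) is $\kappa S^*w^k$. By Gaussian integration by parts, the second is $\mathcal G^*g^k$. So (4.3) is (4.1). Finally, the preactivations of a fresh sample are Gaussian, with covariance the Gram matrix of the weights. This gives $L_{\rm test}$. ∎

Equations (4.3) determine all joint laws and inner products step by step, whatever the choice of $S$. These laws and inner products are therefore invariant under permutations of the neurons. For the same reason, two runs of (4.1) that use $\zeta^k$ and $\tilde\zeta$ at one step $k$, and agree otherwise, are exchangeable. We omit the index $j$ from quantities that do not depend on it.

### 4.2. Basic estimates

Define the Lagrange multiplier, the force and the speed by
$$\nu=a\,\mathbb E[rz_j\sigma'(z_j)],\qquad F_j=a\mathcal X^*(r\sigma'(z_j))-\nu w_j,\qquad V^2=H^2+\|F_j\|^2 .$$
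By convexity of the loss, every $f'\in L^2(\Omega)$ satisfies
$$L\le\mathbb E\,\ell(y,f')+\langle r,f'-f\rangle. \tag{4.4}$$
Taking $f'=0$ gives $aH=\langle r,f\rangle\le C$. Hence, at all times,
$$a(t)^2\le a_0^2+Ct. \tag{4.5}$$

**Lemma 4.2 (Dissipation).** *Let $a_0\le\sqrt\alpha$ and $\eta\le\alpha^{-5}$. Whenever $|a|\le C\alpha^{3/4}$,*
$$L^+\le L-\eta V^2+C\eta^2(1+a^4). \tag{4.6}$$
*Up to time $\alpha^{3/2}$, the last term is at most $C\eta\kappa^4$, and its sum is at most $C\kappa$. On that horizon $L\le C$, $\sum_k\eta V_k^2\le C$, and*
$$|a^{k'}-a^k|+\|w^{k'}-w^k\|\le2\sum_{k\le i<k'}\eta V_i+C\kappa^3. \tag{4.7}$$

*Proof.* The variable $\zeta-1$ is centred and independent of $\mathcal G$ and of the current state. So $\mathcal G^*((\zeta-1)r\sigma'(z_j))=0$, and
$$w_j^+=w_j+\eta F_j+\eta\gamma\,S\big((\zeta-1)r\sigma'(z_j)\big)+O(\eta^2a^2).$$
The noise term is orthogonal to $\mathcal H_0\oplus SL^2(\mathcal F_k)$. That space contains the weights, the forces and all earlier noise terms.

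We have $\|f^+-f\|\le C\eta(1+a^2)$. The second-order Taylor remainder of $f^+-f$ has $L^1$ norm at most $C\eta^2(1+|a|^3)$. Since $r$ and $\ell''$ are bounded, (4.6) follows.

At step $0$ the $z_j$ are independent standard Gaussians, so $\|f\|\le Ca_0/\sqrt m$ and $L\le C$. By (4.5), $|a|\le C\alpha^{3/4}$ on the horizon. There the orthogonal noise terms sum to at most $C\alpha^{1/4}\sqrt{\eta t}\le C\kappa^3$ in norm, and the remainders sum to at most $C\kappa^4$. ∎

Put
$$G_j=\mathcal Gw_j,\qquad \mu=\|\bar w\|,\qquad s=\|S^*w_j\|\le1,\qquad\Gamma=\|\mathcal G^*r\|,\qquad\beta=a\sigma_1\bar w .$$
Since $S^*w_j^0=0$, we have $s\le\|w-w^0\|$. Also $\|z_j-G_j\|=\kappa s$. Lemma A.1 and Mehler's formula therefore give, for any fixed Lipschitz function $g$,
$$\mathrm{Av}\,g(z_j)=\sum_{p\ge0}g_p\,\mu^ph_p(\bar G/\mu)+O(\kappa s+\kappa\omega)\quad\text{in }L^2. \tag{4.8}$$
The same holds for $\mathrm{Av}\,g(G_j)$, without the term $\kappa s$. The series equals $g_1\bar G+O(\mu^3)$ for odd $g$, and $g_0+O(\mu^2)$ for even $g$.

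The linear risk $R(\beta)=\mathbb E\ell(y,\mathcal G\beta)$ on $\mathcal H$ is coercive by (3.1), and strongly convex on bounded sets. Its minimum is $L_{\rm lin}$, and we again denote its minimizer by $\beta_*$. For random labels, Jensen's inequality gives $\beta_*=0$ and $L_{\rm test}\ge L_{\rm lin}$.

**Lemma 4.3.** *We always have $|\mathrm{gap}|\le C|\gamma|s$. If $a>0$ and $L\le C$, the following also hold.*

- *(a) $\|f-\mathcal G\beta\|\le Ca(\kappa s+\kappa\omega+\mu^3)$ and $L_{\rm test}\ge L_{\rm lin}-Ca(\kappa\omega+\mu^3)$. In particular $\Delta\le Ca(\kappa+\mu^3)$.*
- *(b) $a\mu\le C(1+\gamma)$.*
- *(c) $\|\bar F-a\sigma_1\mathcal G^*r\|\le Ca(\kappa+\mu^2)$, and hence $\Gamma\le C(V/a+\kappa+\mu^2)$.*
- *(d) For odd Lipschitz $g$, $\ |\mathbb E[rg(z_j)]|\le C(\kappa+\mu\Gamma+\mu^3)$. This applies to $H$ and to $\nu/a$.*
- *(e) If $\gamma\le C$, then $\|\beta-\beta_*\|+\|f-\mathcal G\beta_*\|\le C(\Gamma+\gamma+a\mu^3)$.*
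- *(f) In (R1), $\mu\le C\kappa$ for as long as $a\ge c$ and $t\le\alpha^{3/2}$.*

*Proof.* The bound on the gap holds because $\ell$ and $\sigma$ are Lipschitz. Parts (a) and (d) follow from (4.8). So does (c), since $\bar F=a\mathcal X^*(r\,\mathrm{Av}\,\sigma'(z_j))-\nu\bar w$.

For (b), put $\hat\sigma=\mathbb E[\sigma(G_j)\mid\bar G]$. By (4.8) and (3.1), $a\,\mathbb E|\hat\sigma|\le C(1+\gamma)$. We have $|\hat\sigma|\le C|\bar G|$ and $\mathbb E[\hat\sigma\bar G]=\sigma_1\mu^2$. By Cauchy–Schwarz,
$$\sigma_1^2\mu^4\le\mathbb E|\hat\sigma|\;\mathbb E[|\hat\sigma|\bar G^2]\le C\mu^3\,\mathbb E|\hat\sigma| ,$$
which proves (b).

For (e), note that $\beta$ is bounded and that $\|\nabla R(\beta)+\mathcal G^*r\|\le C\|f-\mathcal G\beta\|$. Strong convexity of $R$ gives the claim.

For (f), the case $\gamma\ge1$ follows from (b). Suppose $\gamma\le1$ and $C'\kappa\le\mu\le2C'\kappa$, with $C'$ large. By (a), (c) and strong convexity,
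$$\langle\bar F,\bar w\rangle\le-c\|\beta\|^2+C\gamma\|\beta\|+C\gamma\mu\le-c'a^2\kappa^2 .$$
Thus $(\mu^+)^2=\mu^2+2\eta\langle\bar F,\bar w\rangle+O(\eta^2a^2)\le\mu^2$. Initially $\mu=m^{-1/2}\le\kappa$, and one step changes $\mu$ by less than $\kappa$. So $\mu$ never exceeds $2C'\kappa$. ∎

We will also use the variables
$$\chi_j=\sigma'(z_j)-\mathrm{Av}\,\sigma'(z_l),\qquad \varsigma^2=\mathrm{Av}\,\chi_j^2=\mathrm{Av}\,\sigma'(z_j)\chi_j .$$
They are bounded, and $\varsigma^2=\mathrm{Var}\,\sigma'(Z)+O(\kappa+\mu^2)$ in $L^2$.

### 4.3. A first result: the overfitting time

Part 1 of Theorem 3.2 follows from (4.5) and Lemma 4.3. For the other parts, we first show that the network gains a small advantage over all linear predictors.

**Lemma 4.4.** *In (R1) and (R2), there is a time $t_1\le C/\gamma_0$ at which $a_0/2\le a\le2a_0$ and $\Delta\ge c\gamma_0$.*

*Proof.* Let $\Sigma=\sum_{i<k}\eta V_i$. Consider the steps with $\Sigma\le\delta_0$ and $t\le\alpha$, where $\delta_0$ is a small constant. At these steps,
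$$a_0/2\le a\le2a_0,\qquad s\le2\Sigma+C\kappa^3,\qquad\mu^3\le C\kappa,\qquad\|f\|\le C .$$
We stop if $L<L_{\rm lin}/2$, since then $\Delta\ge c\gamma_0$. Until then, (4.4) with $f'=f_\varepsilon$ and $\varepsilon=L_{\rm lin}$ gives $\|r\|\ge c$.

Test the force against $u_j=S(r\chi_j)$, which satisfies $\bar u=0$ and $|\langle u_j,w_j\rangle|\le Cs$:
$$\mathrm{Av}\langle F_j,u_j\rangle=a\,\mathbb E[r\,\mathrm{Av}\,\sigma'(z_j)\mathcal Gu_j]+\gamma\,\mathbb E[r^2\varsigma^2]-\nu\langle w,u\rangle .$$
By Lemma A.1 and Gaussian integration by parts,
$$\mathrm{Av}\,\sigma'(z_j)\mathcal Gu_j=\langle u,w\rangle\,\mathbb E[\sigma''(G_j)\mid\bar G]+O(\kappa s+\kappa\omega)\quad\text{in }L^1.$$
The function $\sigma''$ is odd. Hence Lemma 4.3(c,d) gives $CV\ge\gamma\,(c-C(s+\omega+\kappa+\mu^2))$.

For small $\delta_0$ and large $K$ we obtain $V\ge c\gamma_0$, and so $L^+\le L-\eta V^2/2$. Unless we have stopped, $\Sigma$ reaches $\delta_0$ by time $C/\gamma_0$. While $\Sigma$ goes from $\delta_0/2$ to $\delta_0$, the loss drops by at least $c\gamma_0$.

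It remains to show that, for any fixed $\delta'>0$, we have $L\le L_{\rm lin}+\delta'\gamma_0$ before $\Sigma=\delta_0/2$. In (R1) this holds at step $0$, where $\|f\|\le C\gamma_0\omega$. In (R2), (4.4) with $f'=\mathcal G\beta_*$ gives
$$L-L_{\rm lin}\le C\Gamma+C\|f-\mathcal G\beta\|\le CV/a+C\gamma(s+\omega)+C(\kappa+a^{-2}).$$
If $K$ is large and $\Sigma\le\delta_1$ for a small constant $\delta_1$, the last two terms total at most $\delta'\gamma_0/2$. So $V\ge ca_0(L-L_{\rm lin})$ for as long as $L-L_{\rm lin}>\delta'\gamma_0$. During these steps $L-L_{\rm lin}\le Ce^{-ca_0\Sigma}$. Since $a_0\ge\alpha^{1/6}$, they end before $\Sigma=\delta_1$. ∎

*Proof of Theorem 3.2, parts 2 and 3.* From time $t_1$ on, define
$$A=a(t_1)+\sum_{t_1\le\eta i<t}\eta V_i\ \ge a,\qquad Q=\Delta/A .$$
At $t_1$ we have $Q\ge2c_1\kappa$ for some constant $c_1>0$. We show by induction that
$$Q\ge c_1\kappa,\qquad a\ge cA,\qquad V\ge c_1\kappa/2, \tag{4.9}$$
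as long as $\kappa A\le c_0$, for a small constant $c_0$.

Suppose $Q\ge c_1\kappa$ at the current step. In (R1) we have $\Delta\le\mathrm{gap}\le C\kappa a$. In (R2), the previous step ensures $a\ge\alpha^{1/6}$, so Lemma 4.3(a,b) gives the same bound on $\Delta$. In both cases $a\ge cA$ and $Q\le C\kappa$.

Since $\ell''\le B$,
$$aH=\langle r,f-\mathcal G\beta_*\rangle+\langle\mathcal G^*r,\beta_*\rangle\ge\Delta-C\|f-\mathcal G\beta_*\|^2-\Gamma\|\beta_*\| .$$
By Lemma 4.3, the subtracted terms are at most $C\gamma^2$ in (R1), and at most $C(\gamma^2+\kappa+a^{-2}+V/a)$ in (R2). As $V\ge H$, we get
$$V\ge Q-CE(A),\qquad E(A)=\kappa^2A+\mathbf 1_{\rm(R2)}\,(\kappa A^{-1}+A^{-3}).$$
This is at least $c_1\kappa/2$ for small $c_0$ and large $K$. By (4.6),
$$Q^+-Q\ge\frac{\eta V\,(V-Q-C\kappa^4/V)}{A^+}\ge-C\,(A^+-A)\,\frac{E(A)}A .$$
The total decrease of $Q$ is therefore at most $C\kappa(c_0+1/K)\le c_1\kappa$. This closes the induction.

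By (4.9), $\kappa A$ exceeds $c_0$ at some time $t_2\le C\alpha$, possibly $t_2=t_1$. At that time $\Delta\ge c$. Lemma 4.2 and Lemma 4.3(a,b) then give
$$\Delta\ge c,\qquad\gamma\ge c,\qquad\mu\le C\kappa\qquad\text{for }t_2\le t\le\alpha^{3/2}. \tag{4.10}$$
For $t_2\le t=O(\alpha)$ we have $\gamma\le C$, so $L_{\rm test}\ge L_{\rm lin}-C(\omega+\kappa^2)$. This proves part 2.

In (R1), Lemma 4.3(d,f) gives $|H|\le C\kappa$, hence $a\le1+C\kappa t$. So (4.9) applies for $t_1\le t\le c\alpha$. For $C\sqrt\alpha\le t\le c\alpha$ it yields
$$c\kappa^2t\le c_1\kappa A\le\Delta\le\mathrm{gap}\le C\kappa as\le C\kappa^2t\,s .$$
Since $s\le\min\{1,\|w-w^0\|\}$, part 3 follows. ∎

### 4.4. The general case: global convergence

We now assume the hypotheses of Theorem 3.1 and work in the range (4.10). Note that $\Lambda\ge5\log\alpha$ is large. Put
$$\rho=\frac{\varepsilon}{4(1+\|f_\varepsilon\|)},\qquad V_*=\frac{\kappa}{\gamma^{1/2}\Lambda^3},\qquad D_j=r\sigma''(z_j),\qquad\lambda=a\,\mathbb ED-\nu+2\gamma\|D\| .$$
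The number $-\lambda$ plays the role of the lower spectral edge of the Hessian of one neuron. The next lemma is the only place where (A4) is used.

**Lemma 4.5 (Slow states are unstable).** *If $\|r\|\ge\rho$ and $V\le V_*$, then $c\gamma\le\lambda\le C\gamma$. Moreover $\|D\|$, $\mathbb E[r^2\varsigma^2]$ and $\mathbb E[\ell''(y,f)\,\mathrm{Av}\,\sigma'(z_j)]$ are all at least $c$.*

*Proof.* For a real number $p_*$, write
$$z\sigma'-\sigma''=\sum_pp\,\sigma_ph_p=p_*\sigma+(1-p_*)\sigma_1z+\sigma_\sharp,\qquad\sigma_\sharp=\sum_{p\ge3}(p-p_*)\sigma_ph_p .$$
Choose $p_*$ to minimize $\|\sigma_\sharp'\|_Z^2=\sum_{p\ge3}p(p-p_*)^2\sigma_p^2$. The minimum is
$$\|\sigma'''\|_Z^2+\|\sigma''\|_Z^2-\|\sigma''\|_Z^4/\mathrm{Var}\,\sigma'(Z).$$
So (A4) says exactly that $\|\sigma_\sharp'\|_Z<2\|\sigma''\|_Z$.

We pair the three terms with $r$. First, $|\mathbb E[r\sigma(z_j)]|=|H|\le C\kappa\Lambda^{-3}$. Second, $\mathbb E[rz_j]=\langle\mathcal X^*r,\bar w\rangle=O(\kappa^2)$ by Lemma 4.3(c). Third, $\sigma_\sharp$ has bounded first and second derivatives and no Hermite component of degree below $3$. By Taylor's formula and (4.8),
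$$\mathbb E[r\sigma_\sharp(z_j)]=\mathbb E[r\,\mathrm{Av}\,\sigma_\sharp(G_l)]+\kappa\,\mathbb E[r\sigma_\sharp'(G_j)S^*w_j]+O(\kappa^2)\le\kappa\|r\sigma_\sharp'(G_j)\|+C\kappa(\omega+\kappa).$$
Applying (4.8) to the even functions $(\sigma_\sharp')^2$ and $(\sigma'')^2$ gives
$$\|r\sigma_\sharp'(G_j)\|^2=\|r\|^2\|\sigma_\sharp'\|_Z^2+O(\kappa),\qquad\|D\|^2=\|r\|^2\|\sigma''\|_Z^2+O(\kappa).$$
Since $\nu-a\,\mathbb ED=a\,\mathbb E[r\,(z\sigma'-\sigma'')(z_j)]$, we conclude that
$$\lambda/\gamma\ge\|r\|\,\big(2\|\sigma''\|_Z-\|\sigma_\sharp'\|_Z\big)-C(\omega+\sqrt\kappa+\Lambda^{-3})\ge c .$$

The upper bound on $\lambda$ follows from Lemma 4.3(d). Finally, $\|r\|\ge\rho$ and $L\le C$ imply that $|r|\ge\rho/2$ and $\ell\le C$ hold together with probability at least $c$. So $\mathbb E\ell''\ge c$ by (3.1), and the remaining bounds follow from (4.8). ∎

**Proposition 4.6 (Escape).** *Fix a constant $C_1$ and let $\alpha$ be large enough. Suppose that step $k_0$ has time in $[t_2,\alpha^{3/2}/2]$, and that $\|r\|\ge\rho$ and $\gamma\le C_1\Lambda^6$ at that step. Then there is an integer $I\ge1$ with $\eta I\le C\Lambda$ such that*
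$$\frac1I\sum_{k_0\le k<k_0+I}V_k^2\ge V_*^2,$$
*where $V_*$ is evaluated at step $k_0$.*

The proof is in Appendix B.

*Proof of Theorem 3.1.* Put $\gamma_{\max}=C_1\Lambda^6$. Starting at $t_2$, divide the steps into consecutive blocks. Continue as long as, at the start of the block, $L>\varepsilon$, $\gamma\le\gamma_{\max}$ and $t\le\alpha^{3/2}/2$. There are two kinds of blocks.

- If $\|r\|<\rho$, the block is a single step. By (4.4) with $f'=f_\varepsilon$, we have $aH\le-\varepsilon/2$. So $a$ decreases, and $V^2\ge\varepsilon^2\kappa^2/(4\gamma_{\max}^2)$.
- If $\|r\|\ge\rho$, the block is given by Proposition 4.6. On it, Cauchy–Schwarz gives $\sum\eta V\le V_*^{-1}\sum\eta V^2$.

The total dissipation $\sum\eta V^2$ is at most $C$, and $\gamma(t_2)\le C$. Hence at the end of every block,
$$\gamma\le C+C\gamma_{\max}^{1/2}\Lambda^3,$$
with $C$ independent of $C_1$. For large $C_1$ this is less than $\gamma_{\max}$, so the condition on $\gamma$ never fails.

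On every block, the mean of $V^2$ is at least $c\kappa^2\Lambda^{-12}$. The blocks therefore have total duration at most $C\alpha\Lambda^{12}\ll\alpha^{3/2}$, so the condition on $t$ never fails either.

The construction thus stops at a time $t\le C\alpha\Lambda^{12}$ with $L\le\varepsilon$. At that time, Lemma 4.3(a) gives $L_{\rm test}\ge L_{\rm lin}-C\gamma_{\max}(\omega+\kappa^2)\ge L_{\rm lin}-\varepsilon$. ∎

## 5. Conclusion

The DMFT equations of a non-convex network can be controlled up to the memorization time without solving them. Two scalar quantities govern the dynamics: the ratio $\Delta/A$ until overfitting begins, and the edge $\lambda$ afterwards.

Some questions remain open. Theorem 3.1 reaches any fixed loss $\varepsilon$ for $\alpha$ large in terms of $\varepsilon$, and it does not give exact interpolation. Its proof needs $b<1$ and loses logarithmic factors. All three theorems take $d\to\infty$ first and use the boundedness of $\ell'$, so they do not cover the exact square loss. We do not know whether (A4) is necessary.

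## Appendix A. Useful probability results

A family $(x_j)_{j\le m}$ of finite tuples of vectors in $\mathcal H$ is *exchangeable* if its Gram matrix is invariant under permutations of $j$. We write $x_j^\circ=x_j-\bar x$.

**Lemma A.1 (Averaging over neurons).** *For an exchangeable family and any $g$ with $g(\mathcal Gx_1)\in L^2$,*
$$\big\|\mathrm{Av}\,g(\mathcal Gx_j)-\mathbb E[g(\mathcal Gx_1)\mid\mathcal G\bar x]\big\|\le\sqrt{2/m}\;\|g(\mathcal Gx_1)\| .$$

*Proof.* The tuples $x_j^\circ$ are orthogonal to $\bar x$ and sum to zero. So the $\mathcal Gx_j^\circ$ are independent of $\mathcal G\bar x$. For $j\ne l$, the cross-covariance of $\mathcal Gx_j^\circ$ and $\mathcal Gx_l^\circ$ is $-1/(m-1)$ times their common covariance.

Condition on $\mathcal G\bar x$ and expand in Hermite polynomials. The covariance of two distinct terms of the average is then at most $1/(m-1)$ times their variance. Summing over pairs gives the result. ∎

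**Lemma A.2 (Stability of the residual).** *Consider two steps in the range (4.10), the second marked by primes. If $\delta=|a'-a|+\|w'-w\|\le1$, then*
$$\|r'-r\|^2\le C\big(\delta(V+V')+\gamma\delta^2\big).$$

*Proof.* Since $0\le\ell''\le B$, we have $\|r'-r\|^2/B\le\langle r,f'-f\rangle+\langle r',f-f'\rangle$. By symmetry it suffices to prove $\langle r,f'-f\rangle\le C(\delta V+\gamma\delta^2)$.

Put $v_j=w_j'-w_j$ and $x_j=w_j+uv_j$ for $u\in[0,1]$. Taylor's formula gives
$$\langle r,f'-f\rangle=(a'-a)H+\frac{a'}a\Big(\langle F,v\rangle-\frac\nu2\|v\|^2\Big)+a'\int_0^1(1-u)\,\mathbb E\big[r\,\mathrm{Av}\,\sigma''(\mathcal Xx_j)(\mathcal Xv_j)^2\big]\,du .$$
Since $|\nu|\le C\gamma$, it remains to bound the average in the integrand by $C\kappa\|v\|^2$ in $L^1$.

We make three replacements, each at a cost of $C\kappa\|v\|^2$ in $L^1$. We replace $\mathcal X$ by $\mathcal G$. We then replace the average by its conditional expectation, using Lemma A.1. Finally we replace $\mathcal G\bar x$ by $0$, using $\|\bar x\|\le C\kappa$. As $\sigma''$ is odd, what remains is
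$$2\,\mathcal G\bar v\;\mathbb E[\sigma''(\mathcal Gx^\circ)\mathcal Gv^\circ]=2\,\mathcal G\bar v\,\langle x^\circ,v^\circ\rangle\,\mathbb E\sigma'''(\mathcal Gx^\circ).$$
Both $w_j$ and $w_j'$ are unit vectors, so $\langle x,v\rangle=(u-\frac12)\|v\|^2$. Hence $|\langle x^\circ,v^\circ\rangle|\le\|v\|^2+C\kappa\|v\|$. Together with $\|\bar v\|\le\min\{C\kappa,\|v\|\}$, this gives the bound. ∎

## Appendix B. Proof of Proposition 4.6

Symbols without a time index refer to step $k_0$. In particular $\mathcal F=\mathcal F_{k_0}$ and $\ell''=\ell''(y,f)$. If $V\ge V_*$, take $I=1$. Otherwise Lemma 4.5 applies. Put
$$\tau=2\Lambda/\lambda\asymp\Lambda/\gamma,\qquad i_*=\lceil\tau/\eta\rceil,\qquad\vartheta=\gamma^{-3/2}\Lambda^{-2}.$$
The hypotheses on $m$, $\eta$ and $\gamma$ give
$$\omega+\sqrt\kappa\le C\vartheta. \tag{B.1}$$
Suppose, for a contradiction, that the conclusion fails for $I=i_*+2$.

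### Step 1: two coupled runs

Run (4.1) a second time, using $\tilde\zeta$ in place of $\zeta^{k_0}$ and leaving all other mini-batches unchanged. The index $i\in\{0,\dots,i_*\}$ now refers to step $k_0+1+i$, and tildes mark the second run.

The two runs have the same law jointly with the past. They therefore share the scalars $a_i,\nu_i,N_i$, and the difference
$$v_j^i=w_j^i-\tilde w_j^i$$
is orthogonal to $\mathcal H_{k_0}$. Thus $\mathcal Gv^i$ is independent of $\mathcal F$.

Let $\xi$ be $\zeta^{k_0}-\tilde\zeta$ normalized to variance one. Then $\mathcal G^*(\xi g)=0$ for every $g\in L^2(\mathcal F)$, and so
$$v_j^0=c'\eta\gamma\,S(\xi r\sigma'(z_j)),\qquad c'\asymp1 . \tag{B.2}$$

By (4.7) and our supposition, both runs stay within distance $CV_*\tau+C\kappa^3\le C\kappa\vartheta$ of $(a,w)$. Define
$$e_i=\vartheta+\|r^i-r\|/\kappa .$$
Then $|\nu_i-\nu|\le C\gamma e_i$. By Lemma A.2, the mean of $e_i^2$ over the window is at most $C\gamma\vartheta^2$. Therefore
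$$\sum_{i\le i_*}\eta\gamma e_i\le C\Lambda\gamma^{1/2}\vartheta=\frac{C}{\gamma\Lambda}. \tag{B.3}$$
Call a random variable *small* if it is bounded by $C$ and has $L^2$ norm at most $C\kappa e_i$.

Write $v=v^i$, $\delta r=r^i-\tilde r^i$ and $Y_j=r^i\sigma'(z_j^i)-\tilde r^i\sigma'(\tilde z_j^i)$. Then $\|Y\|\le Ca\|v\|$, and
$$v_j^{i+1}=v_j+\eta(a_i\mathcal X^*Y_j-\nu_iv_j)+\eta\kappa a_i\,S((\zeta-1)Y_j)+O(\eta^2a^3\|v\|). \tag{B.4}$$
The noise term involves a fresh mini-batch variable. It is orthogonal to $v_j$ and to the test vectors built below. The terms of second order in $\eta$ are negligible, because $\eta a^4\le C\kappa^4\le C\gamma e_i$.

### Step 2: the difference grows at rate at most $\lambda$

Expand $\sigma(z_j^i)-\sigma(\tilde z_j^i)$ to second order at each endpoint. This gives
$$a_i\,\mathrm{Av}\,\mathbb E[Y_j\mathcal Xv_j]=\langle\delta r,f^i-\tilde f^i\rangle+a_i\,\mathbb E[\hat D_j(\mathcal Xv_j)^2],$$
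where $\hat D_j-D_j$ is small. The first term is at most $-\|\delta r\|^2/B$.

Since $\mathcal Xv=\mathcal Gv+\kappa S^*v$ and $\mathcal Gv$ is Gaussian, replacing $\hat D_j$ by $D_j$ changes the expectation by at most $C\kappa e_i\|v\|^2$. Since $\mathcal Gv$ is independent of $D$,
$$\mathbb E[D(\mathcal Xv)^2]\le(\mathbb ED+2\kappa\|D\|+C\kappa^2)\,\|v\|^2 .$$
Hence
$$\|v^{i+1}\|^2\le(1+2\eta\lambda+C\eta\gamma e_i)\|v^i\|^2-c\eta\|\delta r^i\|^2 .$$
By (B.3) and the discrete Grönwall inequality,
$$\max_{i\le i_*}e^{-\lambda\eta i}\|v^i\|\le C\|v^0\|,\qquad\sum_{i<i_*}\eta\,e^{-2\lambda\eta i}\|\delta r^i\|^2\le C\|v^0\|^2. \tag{B.5}$$

The mean value theorem also gives
$$\delta r=-a\,\mathrm{Av}\big[(\ell''\sigma'(z_j)+E_j)\,\mathcal Xv_j\big] \tag{B.6}$$
with $E_j$ small. Here we used $|\ell''(y,u)-\ell''(y,u')|\le B|\ell'(y,u)-\ell'(y,u')|$, which follows from (3.1).

Pair (B.6) with $\mathcal G\bar v$. By independence, the main term is $-a\,\mathbb E[\ell''\,\mathrm{Av}\,\sigma'(z_j)]\,\|\bar v\|^2$. The other terms are $O(a\kappa(1+e_i)\|v\|\|\bar v\|)$. By Lemma 4.5,
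$$\|\bar v\|\le C\big(\|\delta r\|/a+e_i\|v\|\big). \tag{B.7}$$

### Step 3: test vectors

For $x\perp\mathcal H_{k_0}$, define $T_jx=S(D_j\mathcal Gx)/\|D\|$. By (4.2) and independence, $T_j$ maps $\mathcal H_{k_0}^\perp$ into itself. For $x,x'\perp\mathcal H_{k_0}$ and $g\in L^2(\mathcal F)$,
$$\langle T_jx,T_lx'\rangle=\frac{\mathbb E[D_jD_l]}{\|D\|^2}\langle x,x'\rangle,\qquad T_jx\perp S(\xi g),\qquad S(\xi g)\perp\mathcal H_{k_0}. \tag{B.8}$$
In particular $T_j$ is an isometry.

In the rest of this appendix, $g=(g_p)_{p\ge0}$ denotes a sequence of bounded functions of $(y,z_1,\dots,z_m)$, symmetric in the $z_j$. We assume $|g|^2:=\sum_p\|g_p\|_\infty^2<\infty$. Define
$$\psi_j=\psi_j[g]=\sum_{p\ge0}T_j^p\,S(\xi g_p\chi_j),\qquad\psi_j^-=\sum_{p\ge0}T_j^p\,S(\xi g_{p+1}\chi_j).$$
By (B.8), terms with different $p$ are orthogonal, even for different neurons. So $\|\psi\|+\|\psi^-\|\le C|g|$. We have
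$$\mathcal X\psi_j=\mathcal G\psi_j+\kappa D_j\,\mathcal G\psi_j^-/\|D\|+\kappa\,\xi g_0\chi_j ,$$
and hence $\|\mathcal X\psi_j\|_{L^8}\le C|g|$.

For bounded $\mathcal F$-measurable $D'$ and $x\perp\mathcal H_{k_0}$, independence gives $\mathcal G^*(D'\mathcal Gx)=(\mathbb ED')\,x$. Therefore
$$\mathcal X^*(D_j\mathcal X\psi_j)=(\mathbb ED)\,\psi_j+\kappa\|D\|\,(\psi_j^-+T_j\psi_j)+O(\kappa^2|g|). \tag{B.9}$$

Since $\sum_j\chi_j=0$, we have $\mathbb E[g_p^2\chi_j\chi_l]=-\mathbb E[g_p^2\chi_j^2]/(m-1)$ for $j\neq l$. By (B.8), $|\langle\psi_j,\psi_l\rangle|\le C|g|^2/m$, and the same holds for $\psi^-$. Computing the variance conditionally on $\mathcal F$ gives
$$\mathrm{Av}\,\sigma'(z_j)\mathcal X\psi_j=\kappa\,\xi\varsigma^2g_0+O(\kappa\omega|g|)\quad\text{in }L^2. \tag{B.10}$$

### Step 4: the tested equation

Put $W=\gamma\ell''\varsigma^2/\|D\|$, so that $0\le W\le C\gamma$. Define the Jacobi operator
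$$(\mathcal Mg)_p=(\lambda-2\gamma\|D\|)\,g_p+\gamma\|D\|\,(g_{p-1}+g_{p+1}),\qquad g_{-1}:=-Wg_0 .$$
We claim that
$$\Big|\mathrm{Av}\langle a_i\mathcal X^*Y_j-\nu_iv_j,\psi_j[g]\rangle-\mathrm{Av}\langle v_j,\psi_j[\mathcal Mg]\rangle\Big|\le C\gamma\,\big(|g|+\gamma\|g_0\|_\infty\big)\big(e_i\|v\|+\vartheta\|\delta r\|\big). \tag{B.11}$$

Since $\|Y\|\le C(\|\delta r\|+\|v\|)$, we may replace $a_i,\nu_i$ by $a,\nu$ within this error. Split
$$Y_j=D_j\mathcal Xv_j+E_j'\,\mathcal Xv_j+\delta r\,(\sigma'(z_j^i)-\sigma'(z_j))+\delta r\,\sigma'(z_j),$$
where $E_j'$ is small. We pair each of the four terms with $a\mathcal X\psi_j$.

*First term.* By (B.9), this term together with $-\nu\langle v,\psi\rangle$ gives every contribution to $\mathcal Mg$ except that of $g_{-1}$. The error is $O(\gamma\kappa|g|\|v\|)$.

*Second term.* Split $\mathcal Xv=\mathcal Gv+\kappa S^*v$ and apply Hölder's inequality. The result is at most
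$$Ca\,(\|E'\|+\kappa\|E'\|_{L^4})\,\|v\|\,|g| .$$
Since $\|E'\|_{L^4}\le C\sqrt{\kappa e_i}\le Ce_i$, this is at most $C\gamma e_i\|v\||g|$.

*Third term.* Put $x=w_j^i-w_j$, so that $\|x\|\le C\kappa\vartheta$. Then
$$|\sigma'(z_j^i)-\sigma'(z_j)|\le C|\mathcal Gx|+C\min\{1,\kappa|S^*x|\}.$$
The $L^{8/3}$ norm of the right side is at most $C\kappa\vartheta+C(\kappa^2\vartheta)^{3/4}\le C\kappa\vartheta$, by (B.1). Hölder's inequality with exponents $2,\,8/3,\,8$ bounds the term by $C\gamma\vartheta\|\delta r\||g|$.

*Fourth term.* By (B.10), it equals $\gamma\,\mathbb E[\delta r\,\xi\varsigma^2g_0]+O(\gamma\omega|g|\|\delta r\|)$. Insert (B.6), and use $\sigma'(z_j)=\chi_j+\mathrm{Av}\,\sigma'(z_l)$ and $\mathcal X^*=\kappa S$ on $\xi L^2(\mathcal F)$. This gives
$$\gamma\,\mathbb E[\delta r\,\xi\varsigma^2g_0]=-\gamma^2\,\mathrm{Av}\big\langle v_j,S(\xi\ell''\varsigma^2g_0\chi_j)\big\rangle+O\big(\gamma^2\|g_0\|_\infty(\|\bar v\|+e_i\|v\|)\big).$$
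The main part is exactly the contribution of $g_{-1}$. The error is admissible by (B.7) and $1/a\le C\vartheta$. This proves (B.11).

### Step 5: the difference grows at rate $\lambda$

The sequence $\sin((p+1)\phi)+W\sin(p\phi)$ satisfies the boundary condition of $\mathcal M$. It is a generalized eigenvector, with the deterministic eigenvalue
$$\lambda(\phi)=\lambda-2\gamma\|D\|(1-\cos\phi).$$
Put $\phi_0=\Lambda^{-1/2}$ and define
$$A_p^i=\int_0^{\phi_0}\sin(p\phi)\,(1+\eta\lambda(\phi))^{-i}\,d\phi,\qquad g_p^i=r\,(A_{p+1}^i+WA_p^i).$$
Then $(1+\eta\mathcal M)g^{i+1}=g^i$.

We have $\gamma\phi_0^2\tau\le C$ and $\eta\gamma^2\tau\le C$. So $(1+\eta\lambda(\phi))^{-i}\le Ce^{-\lambda\eta i}$ for $i\le i_*$ and $\phi\le\phi_0$. By Parseval's identity and $g_0^i=rA_1^i$,
$$|g^i|+\gamma\|g_0^i\|_\infty\le C\gamma\,\phi_0^{1/2}e^{-\lambda\eta i}. \tag{B.12}$$

Let $P_i=\mathrm{Av}\langle v_j^i,\psi_j[g^i]\rangle$. By (B.2), (B.8) and Lemma 4.5, we have $\|v^0\|\asymp\eta\gamma$ and
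$$P_0=c'\eta\gamma\,A_1^0\,\mathbb E[r^2\varsigma^2]\ge c\,\phi_0^2\|v^0\|=c\,\Lambda^{-1}\|v^0\| .$$
Pair (B.4) with $\psi_j[g^{i+1}]$, apply (B.11), and sum over $i$. Using (B.3), (B.5), (B.12) and Cauchy–Schwarz,
$$|P_{i_*}-P_0|\le C\gamma\phi_0^{1/2}\Big(\sum_i\eta\gamma e_i+\gamma\vartheta\sqrt\tau\Big)\|v^0\|\le C\Lambda^{-5/4}\|v^0\| .$$
For large $\Lambda$ it follows that $P_{i_*}\ge c\Lambda^{-1}\|v^0\|$. By (B.12) and $e^{\lambda\tau}=\eta^{-2}$,
$$\|v^{i_*}\|\ge c\,\Lambda^{-3/4}\gamma^{-1}e^{\lambda\tau}\|v^0\|\ge c\,\Lambda^{-3/4}\eta^{-1}>2 .$$
This is impossible for a difference of unit vectors. ∎

## Appendix C. Proof of Theorem 3.3

Let $C_2$ be a large constant and $c_2$ a small one. Consider times $t\le1/(\alpha\eta)$ before $|a|$ exceeds $c_2\alpha^{1/6}$. The error terms in (4.6) then have a bounded sum, so $L\le C$ and $\sum\eta V^2\le C$.

Take a step with $|a|\ge C_2$. The map $(a,w)\mapsto(-a,-w)$ is a symmetry of the dynamics, so we may assume $a>0$. Then $\gamma\le1$ and $\mu\le C/a$.

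Put $R_p=\mathbb E[r\,\mu^ph_p(\bar G/\mu)]$, so that $|R_1|\le\mu\Gamma$. Apply (4.8) to $\sigma$ and to $\sigma'=\sum_p\sqrt p\,\sigma_ph_{p-1}$. Use also $zh_2=\sqrt3\,h_3+\sqrt2\,h_1$ and Lemma 4.3(d) for $\nu$. We obtain
$$H=\sigma_1R_1+\sigma_3R_3+O(\kappa+\mu^5),$$
$$\langle\bar F,\bar w\rangle/a=\sigma_1R_1+3\sigma_3R_3+O(\kappa+\mu^5+\mu^3\Gamma).$$
Subtracting gives
$$H\le\mu V/a-2\sigma_3R_3+C(\kappa+\mu^5+\mu^3\Gamma).$$

Next,
$$(a\sigma_1)^3R_3=\mathbb E\big[r\,\big((\mathcal G\beta)^3-3\|\beta\|^2\mathcal G\beta\big)\big]/\sqrt6 .$$
The right side is Lipschitz in $(r,\beta)$ on bounded sets. By Lemma 4.3(e),
$$\sigma_3R_3=(a\sigma_1)^{-3}\big(\|\beta_*\|^3J+O(\Gamma+\gamma+a^{-2})\big).$$
Combining these estimates with Lemma 4.3(c) and $J>0$,
$$H\le CV/a^2-c\,a^{-3}+C(\kappa+a^{-5}).$$
For $C_2\le a\le c_2\alpha^{1/6}$, the last term is at most $ca^{-3}/2$. The inequality of arithmetic and geometric means then gives $aH\le CV^2$.

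So at every such step, $a^2$ increases by at most $C\eta V^2$. It follows that
$$a^2\le\max\{a_0,C_2+1\}^2+C\le Ca_0^2 .$$
If $a_0\le c\alpha^{1/6}$ with $c$ small, the level $c_2\alpha^{1/6}$ is never reached before time $1/(\alpha\eta)$. The bound on the gap follows from Lemma 4.3. ∎

## Appendix D. Details on the activations

For odd $\sigma$,
$$\mathrm{Var}\,\sigma'(Z)=\sum_{p\ge3}p\,\sigma_p^2\le\tfrac12\|\sigma''\|_Z^2 .$$
So (A4) holds whenever $\|\sigma'''\|_Z^2<5\|\sigma''\|_Z^2$.

For $\sigma=\mathrm{erf}$, the ratio $\|\sigma'''\|_Z^2/\|\sigma''\|_Z^2$ equals $\mathbb E(4Y^2-2)^2/\mathbb E(2Y)^2$ with $Y\sim N(0,1/5)$. This is $17/5$.

For $\sigma=\tanh$, integration over $\mathbb R$ gives
$$\int(\sigma''')^2=\frac{64}{21},\qquad\int(\sigma'')^2=\frac{16}{15},\qquad\int z^2(\sigma'')^2=\frac{4\pi^2}{45}.$$
Bound the Gaussian density by its maximum in the numerator, and use Jensen's inequality in the denominator. The ratio is then at most $\frac{20}7e^{\pi^2/24}<4.4$.
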